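\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}_{c}}
\newcommand{\T}{\mathcal{T}_{\kappa}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short proof that $\kappa$-Minkowski space\\ has spectral dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Matassa's theorem that the modular spectral
triple of two-dimensional $\kappa$-Minkowski space has spectral dimension two,
and that the residue of its zeta function is a multiple of the invariant
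weight. In momentum space the algebra commutes with the right translations of
the affine group. This reduces the trace-class estimate to a single operator
with a rapidly decreasing smooth kernel, and the zeta function becomes the
classical integral restricted to a half-plane. The same translations give the
uniqueness of the Dirac operator.
\end{abstract}

\tableofcontents

\section{Introduction}

The non-commutative space known as \textit{$\kappa$-Minkowski} was obtained by
Majid and Ruegg \cite{MR} from the $\kappa$-Poincar\'e algebra of \cite{LRNT}.
Durhuus and Sitarz \cite{DS} realized it, in two dimensions, as a $*$-algebra
$\A$ of functions on the plane, carrying an invariant weight $\omega$. On the
GNS space of $\omega$ Matassa \cite{M1} constructed a Dirac operator $\D$ whose
twisted commutators with $\A$, in the sense of \cite{CM}, are bounded. This
triple is not finitely summable, so he replaced the operator trace by the weight
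$\Phi=\Tr(\Delta_{\omega}\,\cdot\,)$, where $\Delta_{\omega}$ is the modular
operator. His main theorem states that
$\pi(f)\Delta_{\omega}(\D^{2}+\mu^{2})^{-s/2}$ is trace class for $f\in\A$,
$\mu\neq0$ and $s>2$, and that the spectral dimension relative to $\Phi$ is two.
It is accompanied by the formula
\[
\lim_{s\downarrow2}\,(s-2)\,\Phi\left(\pi(f)(\D^{2}+\mu^{2})^{-s/2}\right)
=\frac{1}{2\pi}\,\omega(f)\ .
\]

The argument in \cite{M1} computes a pseudo-differential symbol, appeals to
Arsu's Schatten-class criterion, which requires control of the derivatives of
the symbol, and evaluates the trace through a hypergeometric function. The
extension to higher dimensions in \cite{M2} relies on the same criterion. As we
explain at the end of the paper, one of the required derivatives is in fact not
integrable. Iochum and Masson \cite{IM} later recovered the triple from a
general theory of crossed products, and showed that the critical operator,
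localized by elements of the algebra on both sides, is in the Dixmier class.

Here we prove the theorem and the residue formula without symbols. We stay in
momentum space, which is the affine group. There $\pi(f)$ is a left convolution
and $\Delta_{\omega}(\D^{2}+\mu^{2})^{-s/2}$ is multiplication by a function
$g$. If $\chi$ is a bump function, then the kernel of $\pi(f)\chi$ is a Schwartz
function, so this operator is trace class. Moving the bump by a right
translation does not change the trace norm. Averaging over all translations
gives $\|\pi(f)g\|_{1}\leq C\int g$, together with the value of the trace.
Finally $\int g$ is an integral over a half-plane, whose pole is found in polar
coordinates.

The ingredients have a history. The description by convolution on the affine
group is that of \cite{DS}, see also \cite{IMS}. Estimating a trace norm by
cutting a multiplier into translated pieces is the method of Birman and Solomyak
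on $\R^{n}$, see \cite{BS} and \cite[Chapter 4]{Si}. Related local-to-global
norms on groups are studied in \cite{BuSm,Fe}, and integrals of translates of a
trace-class operator in \cite{We,Ha}. Our contribution is to notice that, with
right translations, this method settles the present problem in a few lines. We
do not use any estimate from these works, and from \cite{M1} we take only
definitions.

Sections 2 and 3 set up momentum space, and Section 5 proves the main theorem.
Section 4 gives a short proof of the other theorem of \cite{M1}, the uniqueness
of $\D$ and of the twist. Only the formula for $\D$ is carried over from
Section 4 to Section 5.

\section{The $*$-algebra}

This section recalls the definitions of \cite{DS,M1}, written on the Fourier
side. Put $\lambda=\kappa^{-1}>0$ and $\E(p)=e^{-\lambda p_{0}}$. The affine
group $G$ is $\R^{2}$ with identity $0$ and operations
\begin{equation}\label{eq:group}
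pq=(p_{0}+q_{0},\ p_{1}+\E(p)q_{1})\ ,\qquad
pq^{-1}=(p_{0}-q_{0},\ p_{1}-e^{-\lambda(p_{0}-q_{0})}q_{1})\ .
\end{equation}
We have $\E(pq)=\E(p)\E(q)$. The map $p\mapsto pq$ has Jacobian one, so the
Lebesgue measure $dp$ is right invariant.

Let $\Sc$ be the space of Schwartz functions on $\R^{2}$ which vanish for large
$|p_{0}|$. The $*$-algebra $\A$ consists of the functions
$f(x)=\int e^{ip\cdot x}\hat{f}(p)\,dp$ with $\hat{f}\in\Sc$. Its product and
involution are
\begin{equation}\label{eq:star}
\widehat{f\star h}(p)=\int\hat{f}(pq^{-1})\hat{h}(q)\,dq\ ,\qquad
\widehat{f^{*}}(p)=\E(p)^{-1}\,\overline{\hat{f}(p^{-1})}\ ,
\end{equation}
and the weight is $\omega(f)=\int f(x)\,dx=(2\pi)^{2}\hat{f}(0)$.

The extended momentum algebra $\T$ is generated by $P_{0}$, $P_{1}$ and
$\E^{\pm1}$, which act on $\A$ by $-i\partial_{0}$, $-i\partial_{1}$ and the
shifts $x_{0}\mapsto x_{0}\pm i\lambda$. These multiply $\hat{f}$ by $p_{0}$,
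$p_{1}$ and $\E(p)^{\pm1}$. We therefore identify $\T$ with the linear span of
the functions $p_{0}^{k}p_{1}^{l}\E(p)^{m}$, where $k,l\geq0$ and $m$ are
integers. The action of $u\in\T$ is then
$\widehat{u\triangleright f}=u\hat{f}$.

\section{The Hilbert space}

Let $\Hi_{r}$ be the completion of $\A$ for the inner product
$(f,h)=\omega(f^{*}\star h)$. On it we have the operators $\pi(f)h=f\star h$ and
$\rho(u)h=u\triangleright h$. We now move them to $L^{2}(\R^{2})$, where the
right translations
\[
(R_{t}\psi)(p)=\psi(pt^{-1})\ ,\qquad t\in G\ ,
\]
form a strongly continuous family of unitaries.

\begin{prop}\label{prop:model}
The map $h\mapsto2\pi\E^{1/2}\hat{h}$ extends to a unitary from $\Hi_{r}$ onto
$L^{2}(\R^{2})$. It turns $\rho(u)$ into multiplication by $u$, and $\pi(f)$
into the operator with kernel
\begin{equation}\label{eq:kernel}
F(pq^{-1})\ ,\qquad\text{where}\quad F=\E^{1/2}\hat{f}\in\Sc\ ,\quad
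F(0)=\frac{\omega(f)}{(2\pi)^{2}}\ .
\end{equation}
This operator is bounded and commutes with every $R_{t}$.
\end{prop}

\begin{proof}
By \eqref{eq:star} we have
$(f,h)=(2\pi)^{2}\int\overline{\hat{f}(q)}\,\hat{h}(q)\E(q)\,dq$. So the map is
isometric, and its range $\Sc$ is dense. The form of $\rho(u)$ is clear, and
that of $\pi(f)$ follows from \eqref{eq:star} and $\E(p)=\E(pq^{-1})\E(q)$. The
integrals of $|F(pq^{-1})|$ in $p$ and in $q$ are the finite constants $\int|F|$
and $\int\E^{-1}|F|$, so $\pi(f)$ is bounded by Schur's test. It commutes with
$R_{t}$ because $(pt)(qt)^{-1}=pq^{-1}$.
\end{proof}

From now on we identify $\Hi_{r}$ with $L^{2}(\R^{2})$, and a function with the
operator of multiplication by it. An operator given on $C_{c}^{\infty}(\R^{2})$
is called bounded, or trace class, if it has an extension of that kind.

\section{The Dirac operator}

In this section we determine the Dirac operator on
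$\Hi=\Hi_{r}\otimes\mathbb{C}^{2}$. As in \cite{M1}, the candidates are
$\D=\Gamma^{0}\rho(D_{0})+\Gamma^{1}\rho(D_{1})$, where $D_{j}\in\T$ and
$\Gamma^{0},\Gamma^{1}$ are the first two Pauli matrices. For $\sigma\in\T$ the
twisted commutator is
\[
[\D,\pi(f)]_{\sigma}=\D\pi(f)-\pi(\sigma\triangleright f)\D\ .
\]
Right translations convert its boundedness into a functional equation.

\begin{lem}\label{lem:cocycle}
Let $u,\sigma\in\T$ with $u(0)=0$. Then $[\rho(u),\pi(f)]_{\sigma}$ is bounded
for all $f\in\A$ if and only if
\begin{equation}\label{eq:functional}
u(at)=u(a)+\sigma(a)u(t)\qquad\text{for all }a,t\in G\ .
\end{equation}
\end{lem}

\begin{proof}
The operator $R_{t}^{-1}[\rho(u),\pi(f)]_{\sigma}R_{t}$ has the continuous
kernel
\[
K_{t}(p,q)=F(pq^{-1})\left(u(pt)-\sigma(pq^{-1})u(qt)\right)\ .
\]
If \eqref{eq:functional} holds, then $K_{0}$ is the kernel of the bounded
operator $\pi(u\triangleright f)$.

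Conversely, suppose that the twisted commutator is bounded. For
$\phi,\psi\in C_{c}^{\infty}(\R^{2})$ the function
$t\mapsto\iint\phi(p)K_{t}(p,q)\psi(q)\,dp\,dq$ is then bounded. It belongs to
$\T$, as one sees by expanding $u(pt)$ and $u(qt)$ with \eqref{eq:group}. But a
bounded element of $\T$ is constant: being a polynomial in $t_{1}$ it depends
only on $t_{0}$, and in a non-constant combination of the functions
$t_{0}^{k}e^{-m\lambda t_{0}}$ one unbounded term dominates at $+\infty$ or at
$-\infty$. Hence $K_{t}=K_{0}$. Evaluating at $(p,q)=(a,0)$, with $f$ chosen so
that $F(a)\neq0$, gives \eqref{eq:functional}.
\end{proof}

\begin{defn}[\cite{M1}]
The operator $\D$ obeys the \textit{classical limit} if each $D_{j}$ has the
dimension of an inverse length and
$D_{j}\triangleright f\to P_{j}\triangleright f$ as $\lambda\to0$, for every
$f\in\A$.
\end{defn}

Since $\lambda$ is a length, the first condition means that $D_{j}$ is a
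combination of the terms $\lambda^{k+l-1}P_{0}^{k}P_{1}^{l}\E^{m}$ with
coefficients independent of $\lambda$. In other words
$D_{j}(p)=\lambda^{-1}v_{j}(\lambda p)$ for a fixed function $v_{j}$. Taylor's
formula gives
$D_{j}(p)=\lambda^{-1}v_{j}(0)+p\cdot\nabla v_{j}(0)+O(\lambda)$, with a
remainder of polynomial growth on the support of any $\hat{f}\in\Sc$. The second
condition therefore says that
\begin{equation}\label{eq:limit}
D_{j}(0)=0\ ,\qquad\partial_{k}D_{j}(0)=\delta_{jk}\ .
\end{equation}

\begin{thm}[Matassa]
Let $D_{0},D_{1},\sigma\in\T$ and let $\D$ obey the classical limit. Then
$[\D,\pi(f)]_{\sigma}$ is bounded for all $f\in\A$ exactly when
$D_{0}=\lambda^{-1}(1-\E)$, $D_{1}=P_{1}$ and $\sigma=\E$.
\end{thm}

\begin{proof}
The matrices $\Gamma^{j}$ are linearly independent, so by
Lemma~\ref{lem:cocycle} boundedness means that both $D_{j}$ satisfy
\eqref{eq:functional}. The stated elements do, by \eqref{eq:group}. Conversely,
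differentiating \eqref{eq:functional} at $t=0$ and using \eqref{eq:limit}, we
get
\[
\nabla D_{0}=(\sigma,0)\ ,\qquad\nabla D_{1}=(0,\sigma/\E)\ .
\]
Equality of mixed derivatives gives $\partial_{1}\sigma=0$ and
$\partial_{0}(\sigma/\E)=0$. So $\sigma/\E$ is constant, with value
$\partial_{1}D_{1}(0)=1$. Integrating from the origin gives $D_{0}$ and $D_{1}$.
\end{proof}

\section{The spectral dimension}

We now turn to the main theorem. The Dirac operator is multiplication by
$\Gamma^{0}\xi_{0}+\Gamma^{1}\xi_{1}$, so that $\D^{2}=|\xi|^{2}$, where the map
$\xi:G\to\R^{2}$ and its behaviour under the group law are given by
\begin{equation}\label{eq:xi}
\xi(p)=\left(\lambda^{-1}(1-\E(p)),\ p_{1}\right)\ ,\qquad
\xi(ap)=\xi(a)+\E(a)\xi(p)\ .
\end{equation}
The operator $\Delta_{\omega}=e^{-\lambda\rho(P_{0})}$ of \cite{M1} is
multiplication by $\E$. We put $\Phi(X)=\Tr(\Delta_{\omega}X)$, and call this
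quantity finite when $\Delta_{\omega}X$ is trace class.

\begin{defn}[\cite{M1}]
The \textit{spectral dimension} is the infimum of those $s>0$ for which
$\Phi\left(\pi(f)(\D^{2}+1)^{-s/2}\right)$ is finite for every positive
$f\in\A$.
\end{defn}

\subsection{A trace formula}

In this subsection operators act on $\Hi_{r}$, and $\|\cdot\|_{1}$ is the trace
norm. We use the standard fact that a kernel
$K\in\mathcal{S}(\R^{2}\times\R^{2})$ defines a trace-class operator with trace
$\int K(p,p)\,dp$. Indeed the Hermite expansion of a Schwartz function has
rapidly decreasing coefficients and converges in $\mathcal{S}$
\cite[Appendix to V.3]{RS}, so the operator is an absolutely convergent sum of
rank-one operators, for each of which the formula holds.

\begin{lem}\label{lem:local}
For $f\in\A$ and $\phi\in C_{c}^{\infty}(\R^{2})$ the operator $\pi(f)\phi$ is
trace class, with trace $(2\pi)^{-2}\omega(f)\int\phi$.
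\end{lem}

\begin{proof}
By \eqref{eq:kernel} the kernel is
$F(p_{0}-q_{0},\,p_{1}-e^{-\lambda(p_{0}-q_{0})}q_{1})\,\phi(q)$. On its support
$q_{0}$, $q_{1}$ and $p_{0}$ are bounded, and it decreases rapidly in $p_{1}$
together with all its derivatives. So it is a Schwartz function. On the diagonal
it equals $F(0)\phi(p)$.
\end{proof}

The next proposition removes the restriction on the support. It contains the
only trace-norm estimate that we need.

\begin{prop}\label{prop:trace}
Let $f\in\A$ be non-zero, and let $g>0$ be a smooth function on $G$ such that,
for some constant $C$,
\begin{equation}\label{eq:moderate}
g(ap)\leq C\,g(p)\qquad\text{for all }p\in G\text{ and }|a|\leq1\ .
\end{equation}
Then $\pi(f)g$ is trace class if and only if $g$ is integrable, and in that case
\[
\Tr\left(\pi(f)g\right)=\frac{\omega(f)}{(2\pi)^{2}}\int g(p)\,dp\ .
\]
\end{prop}

\begin{proof}
Take a real smooth function $\chi$ supported in the unit disc, with
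$\int\chi(t^{-1})^{2}\,dt=1$, and put $\chi_{t}(p)=\chi(pt^{-1})$. The
substitution $t\to tp$ shows that $\int\chi_{t}(p)^{2}\,dt=1$ for every $p$.
Since $\chi_{t}=R_{t}\chi R_{t}^{-1}$ and $R_{t}$ commutes with $\pi(f)$, on
$C_{c}^{\infty}(\R^{2})$ we have
\begin{equation}\label{eq:average}
\pi(f)g=\int\pi(f)\chi_{t}^{2}g\,dt
=\int R_{t}\bigl(\pi(f)\chi\bigr)R_{t}^{-1}\cdot\chi_{t}g\,dt\ .
\end{equation}
By Lemma~\ref{lem:local} the first factor in the last integrand is trace class,
with trace norm independent of $t$. It is continuous in $t$ for that norm,
because $R_{t}$ is strongly continuous. The second factor is continuous in $t$
for the supremum norm. It is supported on points $at$ with $|a|\leq1$, so
$\|\chi_{t}g\|_{\infty}\leq C\|\chi\|_{\infty}\,g(t)$. Therefore
\[
\int\|\pi(f)\chi_{t}^{2}g\|_{1}\,dt
\leq C\,\|\chi\|_{\infty}\,\|\pi(f)\chi\|_{1}\int g(t)\,dt\ .
\]
If $g$ is integrable, then \eqref{eq:average} converges in trace norm. Taking
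the trace under the integral, with Lemma~\ref{lem:local} for
$\phi=\chi_{t}^{2}g$, gives the formula.

Conversely, suppose that $\pi(f)g$ is trace class. For
$\phi\in C_{c}^{\infty}(\R^{2})$ with $0\leq\phi\leq1$ the same lemma gives
\[
\frac{\omega(f^{*}\star f)}{(2\pi)^{2}}\int g\phi
=\Tr\left(\pi(f^{*})\pi(f)g\phi\right)\leq\|\pi(f^{*})\|\,\|\pi(f)g\|_{1}\ .
\]
Here $\omega(f^{*}\star f)=(f,f)>0$, so letting $\phi$ increase to $1$ shows
that $g$ is integrable.
\end{proof}

\subsection{The spectral dimension and the residue}

It remains to apply the trace formula to one explicit function.

\begin{thm}\label{thm:main}
Let $f\in\A$ be non-zero, let $\mu\neq0$ be real and let $s>0$. Each of the
operators
\[
\pi(f)\Delta_{\omega}(\D^{2}+\mu^{2})^{-s/2}\ ,\qquad
\Delta_{\omega}\pi(f)(\D^{2}+\mu^{2})^{-s/2}
\]
is trace class on $\Hi$ if and only if $s>2$. In particular the spectral
dimension is two. For $s>2$ their common trace is
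\begin{equation}\label{eq:zeta}
\Phi\left(\pi(f)(\D^{2}+\mu^{2})^{-s/2}\right)
=\frac{\omega(f)}{2\pi^{2}}\int_{\xi_{0}<1/\lambda}
(|\xi|^{2}+\mu^{2})^{-s/2}\,d\xi\ ,
\end{equation}
and we have
\[
\lim_{s\downarrow2}\,(s-2)\,\Phi\left(\pi(f)(\D^{2}+\mu^{2})^{-s/2}\right)
=\frac{1}{2\pi}\,\omega(f)\ .
\]
\end{thm}

\begin{proof}
By \eqref{eq:kernel} we have
$\Delta_{\omega}\pi(f)=\pi(\E\triangleright f)\Delta_{\omega}$ and
$\omega(\E\triangleright f)=\omega(f)$, so it is enough to treat the first
operator. It consists of two copies of $\pi(f)g_{s}$, where
\[
g_{s}(p)=\E(p)\left(|\xi(p)|^{2}+\mu^{2}\right)^{-s/2}\ .
\]
For $|a|\leq1$ the quantities $\E(a)^{\pm1}$ and $\xi(a)$ are bounded. Since
$\xi(p)=\E(a)^{-1}(\xi(ap)-\xi(a))$ by \eqref{eq:xi}, it follows that
$|\xi(p)|^{2}+\mu^{2}\leq C'(|\xi(ap)|^{2}+\mu^{2})$, with $C'$ independent of
$a$ and $p$. Also $\E(ap)\leq e^{\lambda}\E(p)$. Hence $g_{s}$ satisfies
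\eqref{eq:moderate}.

The map $p\mapsto\xi(p)$ is a diffeomorphism onto the half-plane
$\xi_{0}<1/\lambda$, with Jacobian $\E(p)$. Thus
\[
\int g_{s}(p)\,dp=\int_{\xi_{0}<1/\lambda}(|\xi|^{2}+\mu^{2})^{-s/2}\,d\xi\ ,
\]
which is finite exactly when $s>2$. Proposition~\ref{prop:trace} now gives the
trace-class statement and \eqref{eq:zeta}. As $\A$ has non-zero positive
elements, such as $f^{*}\star f$, the spectral dimension is two.

Finally, in polar coordinates the region $\xi_{0}<0$ contributes
$\pi|\mu|^{2-s}/(s-2)$ to the integral. The strip $0\leq\xi_{0}<1/\lambda$
contributes at most $\lambda^{-1}\int(\xi_{1}^{2}+\mu^{2})^{-s/2}\,d\xi_{1}$,
which stays bounded as $s\downarrow2$. So the limit is
$\pi\cdot\omega(f)/(2\pi^{2})=\omega(f)/(2\pi)$.
\end{proof}

The proof explains the role of $\Delta_{\omega}$: it is the Jacobian from the
momenta $p$ to the components $\xi$ of the Dirac operator. Without it the
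multiplier is $\E^{-1}g_{s}$. This function still satisfies
\eqref{eq:moderate}, but it has a positive limit as $p_{0}\to+\infty$ and so is
not integrable for any $s$. Proposition~\ref{prop:trace} therefore also gives
the failure of ordinary finite summability found in \cite{M1}.

The same divergence obstructs the approach through symbols. The symbol computed
in \cite{M1} is
$b(x,\eta)=\varphi(x_{0},e^{\lambda\eta_{0}}x_{1})\,
g_{s}(\eta_{0},e^{-\lambda\eta_{0}}\eta_{1})$, where $\varphi$ is a non-zero
Schwartz function determined by $f$. The criterion quoted there requires, among
other things, that $\partial_{x_{1}}b$ be integrable. What is checked is that
its integral in $x_{1}$ vanishes, whereas
\[
\iint|\partial_{x_{1}}b|\,dx\,d\eta
=\int|\partial_{1}\varphi|\,dx\int\E^{-1}g_{s}\,dp=\infty\ .
\]
So that criterion does not apply as stated. Theorem~\ref{thm:main} shows that
the conclusions drawn from it in \cite{M1} are nevertheless correct.

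\begin{thebibliography}{99}

\bibitem{BS} M.~Sh. Birman and M.~Z. Solomyak, \textit{Estimates of singular
numbers of integral operators}, Russian Math. Surveys \textbf{32}:1 (1977),
15--89.

\bibitem{BuSm} R.~C. Busby and H.~A. Smith, \textit{Product-convolution
operators and mixed-norm spaces}, Trans. Amer. Math. Soc. \textbf{263} (1981),
309--341.

\bibitem{CM} A. Connes and H. Moscovici, \textit{Type III and spectral triples},
in: Traces in Number Theory, Geometry and Quantum Fields, Vieweg, 2008, 57--71.

\bibitem{DS} B. Durhuus and A. Sitarz, \textit{Star product realizations of
$\kappa$-Minkowski space}, J. Noncommut. Geom. \textbf{7} (2013), 605--645.

\bibitem{Fe} H.~G. Feichtinger, \textit{Banach convolution algebras of Wiener
type}, in: Functions, Series, Operators (Budapest, 1980), North-Holland, 1983,
509--524.

\bibitem{Ha} S. Halvdansson, \textit{Quantum harmonic analysis on locally
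compact groups}, arXiv:2210.08314.

\bibitem{IM} B. Iochum and T. Masson, \textit{Crossed product extensions of
spectral triples}, arXiv:1406.4642.

\bibitem{IMS} B. Iochum, T. Masson and A. Sitarz, \textit{$\kappa$-deformation,
affine group and spectral triples}, arXiv:1208.1140.

\bibitem{LRNT} J. Lukierski, H. Ruegg, A. Nowicki and V.~N. Tolstoy,
\textit{$q$-deformation of Poincar\'e algebra}, Phys. Lett. B \textbf{264}
(1991), 331--338.

\bibitem{MR} S. Majid and H. Ruegg, \textit{Bicrossproduct structure of
$\kappa$-Poincar\'e group and non-commutative geometry}, Phys. Lett. B
\textbf{334} (1994), 348--354.

\bibitem{M1} M. Matassa, \textit{A modular spectral triple for
$\kappa$-Minkowski space}, arXiv:1212.3462. Our comments refer to the preprint
of December 2012.

\bibitem{M2} M. Matassa, \textit{On the spectral and homological dimension of
$\kappa$-Minkowski space}, arXiv:1309.1054.

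\bibitem{RS} M. Reed and B. Simon, \textit{Methods of Modern Mathematical
Physics I: Functional Analysis}, revised edition, Academic Press, 1980.

\bibitem{Si} B. Simon, \textit{Trace Ideals and Their Applications}, second
edition, American Mathematical Society, 2005.

\bibitem{We} R. Werner, \textit{Quantum harmonic analysis on phase space},
J. Math. Phys. \textbf{25} (1984), 1404--1411.

\end{thebibliography}

\end{document}
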